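\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Optimal Chebyshev Estimates]{Optimal Chebyshev Estimates for Beurling Generalized Prime Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal Chebyshev estimates for Beurling generalized primes under the hypothesis $N(x)=ax+O(x/\log^{\gamma}x)$, for every $\gamma>0$. The best upper bounds for $\psi(x)/x$ and for $\log(x/\psi(x))$ have order $\log^{1-\gamma}x$ if $\gamma<1$ and order $\log\log x$ if $\gamma=1$. If $\gamma>1$, then
$$
\limsup_{x\to\infty}\frac{\psi(x)}{x}\leq 1+\left\lfloor\frac{1}{2\gamma-2}\right\rfloor ,
$$
and the constant is best possible. The estimates rest on an elementary inequality that requires no $L^{1}$-condition and contains the criterion of Vindas (J. Number Theory 132 (2012), 2371--2376). Under a hypothesis weaker than Diamond's $L^{1}$-condition, we also give necessary and sufficient conditions on $N$ for $x\ll\psi(x)\ll x$, and we show that these bounds always hold outside a set of finite measure with respect to $\dd x/(x\log x)$.
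\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to determine how large and how small the Chebyshev function of a Beurling number system can be when its integers are only mildly regular. We improve the criterion of Vindas \cite{vindas1} and its later refinements, and we obtain best possible estimates for every logarithmic remainder.

A system of generalized primes \cite{beurling,dzbook} is an unbounded real sequence $1<p_{1}\leq p_{2}\leq\cdots$. The finite products of its terms, counted with multiplicity and including $1$, are the generalized integers. We write $N(x)$ for the number of those not exceeding $x$, and
$$
\psi(x)=\sum_{p_{k}^{j}\leq x}\log p_{k},\qquad \zeta(s)=\int_{1^{-}}^{\infty}x^{-s}\,\dd N(x).
$$
Our systems will have a positive density, that is,
\begin{equation}\label{density}
N(x)\sim ax\quad\text{for some }a>0.
\end{equation}
The classical hypothesis is
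\begin{equation}\label{gamma}
N(x)=ax+O\left(\frac{x}{\log^{\gamma}x}\right).
\end{equation}
It implies the prime number theorem exactly when $\gamma>3/2$ \cite{beurling,diamond70}. The Chebyshev estimates
\begin{equation}\label{cheb}
x\ll\psi(x)\ll x,\qquad x\to\infty,
\end{equation}
follow from it if $\gamma>1$ (Diamond \cite{diamond73}), but not if $\gamma<1$ (Hall \cite{hall}).

Diamond \cite{diamond74} proposed the $L^{1}$-condition
\begin{equation}\label{L1}
\int_{1}^{\infty}\frac{|N(x)-ax|}{x^{2}}\,\dd x<\infty
\end{equation}
as a criterion for \eqref{cheb}, and Kahane \cite{kahane} found a counterexample. Vindas \cite{vindas1} then proved \eqref{cheb} under \eqref{L1} together with
\begin{equation}\label{littleo}
N(x)=ax+o\left(\frac{x}{\log x}\right).
\end{equation}
Diamond and Zhang \cite{dz1}, \cite[Chap.~11]{dzbook} relaxed \eqref{littleo} to an $O$-bound, and also to a bound in the mean; see \cite{vindas2} as well. They showed in \cite{dz2} that an unbounded increasing factor cannot be allowed in the $O$-bound. The most general criterion so far is that of Tranoy and Vindas \cite{tv}. For the main term $ax$, the only one considered here, its hypotheses on $N$ are \eqref{L1} and
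\begin{equation}\label{average}
\int_{1}^{x}\frac{(N(t)-at)\log t}{t}\,\dd t=O(x).
\end{equation}

Our first theorem turns the criterion of Vindas into an inequality valid for every system with positive density. Set
$$
\Delta(x)=1+\int_{1}^{x^{2}}\frac{|N(t)-at|}{t^{2}}\,\dd t+\sup_{1\leq t\leq x^{2}}\frac{|N(t)-at|\log t}{t}.
$$

\begin{theorem}\label{th1}
Assume \eqref{density}. Then
$$
\int_{1}^{x}\frac{\dd\psi(t)}{t}=\log x+O(\Delta(x)),
$$
and there is $C>0$ such that $xe^{-C\Delta(x)}\leq\psi(x)\leq Cx\Delta(x)$ for all large $x$.
\end{theorem}

Under \eqref{L1} and \eqref{littleo} the function $\Delta$ is bounded, so the main theorem of \cite{vindas1} is a special case. Next, we identify the exact side condition that has to accompany \eqref{L1}. At the same time we weaken \eqref{L1} to
\begin{equation}\label{BV}
\int_{1}^{\infty}\frac{|N(2x)-2N(x)|}{x^{2}}\,\dd x<\infty .
\end{equation}
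For $\lambda>1$, put
$$
D_{\lambda}(x)=\frac{\log x}{\log\lambda}\int_{x}^{\lambda x}\frac{N(2t)-2N(t)}{t^{2}}\,\dd t.
$$

\begin{theorem}\label{th2}
Assume \eqref{density} and \eqref{BV}.
\begin{enumerate}
\item[(i)] The estimate $\psi(x)\ll x$ holds if and only if $D_{2}$ is bounded from above.
\item[(ii)] Both estimates \eqref{cheb} hold if and only if $D_{2}$ is bounded from above and $\liminf_{x\to\infty}D_{\lambda}(x)>-2a\log2$ for some $\lambda>1$.
\item[(iii)] In every case, \eqref{cheb} holds for $x$ outside a set $\mathcal{E}\subset[2,\infty)$ with
$$
\int_{\mathcal{E}}\frac{\dd x}{x\log x}<\infty .
$$
\end{enumerate}
\end{theorem}

Condition \eqref{L1} implies \eqref{BV} by the triangle inequality, and \eqref{density} by the monotonicity of $N$. Part (iii) therefore shows that Diamond's conjecture is true apart from a small set of values of $x$. Part (ii) contains the criterion quoted above.

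\begin{corollary}[\cite{dzbook,tv}]
Conditions \eqref{L1} and \eqref{average} imply \eqref{cheb}.
\end{corollary}
\begin{proof}
Let $I(x)=\int_{x}^{2x}(N(t)-at)t^{-2}\dd t$. Integration by parts and \eqref{average} give $I(x)\ll1/\log x$. The integral in $D_{\lambda}(x)$ equals $2I(\lambda x)-2I(x)$. Thus $D_{\lambda}(x)\ll1/\log\lambda$ uniformly for $x\geq2$, and Theorem \ref{th2}(ii) applies with a large $\lambda$.
\end{proof}

If the hypotheses of \cite{vindas1} are kept, the upper estimate can be given an explicit constant. Recall that \eqref{L1} makes $\zeta$ continuous on $\Re s\geq1$, $s\neq1$.

\begin{theorem}\label{th3}
Assume \eqref{L1} and \eqref{littleo}. If $\zeta(1+it)$ vanishes at exactly $r<\infty$ points $t>0$, then $\limsup_{x\to\infty}\psi(x)/x\leq r+1$.
\end{theorem}

These results lead to the optimal estimates on the whole scale \eqref{gamma}. Write $\Delta_{\gamma}(x)=\log^{1-\gamma}x$ for $0<\gamma<1$, and $\Delta_{1}(x)=\log\log x$.

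\begin{theorem}\label{th4}
\textup{(i)} Let $0<\gamma\leq1$. If \eqref{gamma} holds, then, for some $C>0$ and all large $x$,
$$
xe^{-C\Delta_{\gamma}(x)}\leq\psi(x)\leq Cx\Delta_{\gamma}(x).
$$
There are $c>0$ and a system satisfying \eqref{gamma} for which each of the inequalities $\psi(x)\leq xe^{-c\Delta_{\gamma}(x)}$ and $\psi(x)\geq cx\Delta_{\gamma}(x)$ holds for arbitrarily large $x$.

\textup{(ii)} Let $\gamma>1$. If \eqref{gamma} holds, then
$$
0<\liminf_{x\to\infty}\frac{\psi(x)}{x}\leq\limsup_{x\to\infty}\frac{\psi(x)}{x}\leq1+\left\lfloor\frac{1}{2\gamma-2}\right\rfloor .
$$
For $1<\gamma\leq3/2$ and every $\varepsilon>0$, there is a system satisfying \eqref{gamma} for which the lower and upper limits are within $\varepsilon$ of these respective bounds.
\end{theorem}

Thus the best constant is $1$ in Beurling's range $\gamma>3/2$, it is $2$ for $5/4<\gamma\leq3/2$, it is $3$ for $7/6<\gamma\leq5/4$, and so on. At $\gamma=1$ the optimal estimates are
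$$
x\log^{-C}x\leq\psi(x)\ll x\log\log x .
$$
Whether \eqref{cheb} must hold for $\gamma=1$ is asked at the end of \cite{tv}; the answer is therefore negative. For $\gamma\leq1$ we determine the orders of magnitude only, and not the best values of $C$.

Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{sec1} and \ref{sec2}. The arguments are elementary, which supplies the elementary proof asked for in \cite{vindas1}. They are akin to the method of approximate convolution inverses in \cite{diamond73}. Section \ref{sec3} uses Wiener's theory, as \cite{vindas1} does. Section \ref{sec4} is devoted to Theorem \ref{th4}, and mostly to the examples.

\subsection{Notation}
We denote by $H$ the indicator function of $[0,\infty)$ and by $\delta$ the unit mass at $0$. Functions given on $[0,\infty)$ are extended by zero. Convolution is additive, and $\exp^{*}\sigma=\delta+\sum_{k\geq1}\sigma^{*k}/k!$. The Fourier and Laplace transforms are $\hat f(t)=\int e^{-itu}f(u)\dd u$ and $\mathcal{L}\{f;s\}=\int e^{-su}f(u)\dd u$. A measure is \emph{translation bounded} if its variation on intervals of length $1$ is bounded. The Fej\'er kernel is $\mathcal{K}_{r}(\theta)=\sum_{|j|\leq r}(1-|j|/(r+1))e^{ij\theta}$.

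As usual, $\pi(x)$ counts the primes and $\Pi(x)=\sum_{j\geq1}\pi(x^{1/j})/j$, so that $\log\zeta(s)=\int x^{-s}\dd\Pi(x)$. Finally, $T(u)=e^{-u}\psi(e^{u})$.

\section{Proof of Theorem \ref{th1}}\label{sec1}
Set
$$
n(u)=\frac{N(e^{u})}{ae^{u}},\qquad E=n-H,\qquad \dd\nu(u)=e^{-u}\dd\psi(e^{u})+e^{-u}H(u)\dd u .
$$
Chebyshev's identity $\int_{1}^{x}\log t\,\dd N(t)=\int_{1}^{x}N(x/t)\dd\psi(t)$ becomes, after an integration by parts on the left,
\begin{equation}\label{identity}
u\,n(u)=(n*\nu)(u).
\end{equation}
On $[0,\infty)$ the function $n$ lies between two positive constants, whence
\begin{equation}\label{apriori}
\nu([0,u])\ll u .
\end{equation}
We also note that
\begin{equation}\label{Tnu}
T(u)=\int_{[0,u]}e^{v-u}\,\dd\nu(v)-ue^{-u},\qquad u\geq0.
\end{equation}

Let $m(u)=\nu([0,u])-u$ for $u\geq0$, and $M(u)=\sup_{v\leq u}|m(v)|$. Then \eqref{identity} reads
\begin{equation}\label{meq}
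m+E*\dd m=S,\qquad\text{where } S(u)=uE(u)-\int_{0}^{u}E(v)\dd v .
\end{equation}
Fix $x$, and put $U=\log x$ and $L=4\Delta(x)/a$. Then $\int_{0}^{2U}|E|\leq L/4$, and $|S|\leq L/4$ on $[0,2U]$. A bar will denote the average $\overline{F}(u)=L^{-1}\int_{u-L}^{u}F$. Averaging \eqref{meq} gives
$$
\overline{m}+L^{-1}E*\bigl(m-m(\cdot-L)\bigr)=\overline{S},
$$
so $|\overline{m}(u)|\leq L/4+M(u)/2$ for $u\leq2U$. Since $m(u)+u$ is non-decreasing on $\mathbb{R}$,
$$
\overline{m}(u)-L/2\leq m(u)\leq\overline{m}(u+L)+L/2 .
$$
It follows that $M(u)\leq L+M(u+L)/2$ whenever $u+L\leq2U$. We iterate this $\lfloor U/L\rfloor$ times, starting at $u=U$, and use \eqref{apriori}:
$$
M(U)\leq2L+2^{-\lfloor U/L\rfloor}M(2U)\ll L+2^{-U/L}U\ll L .
$$
Hence $\psi_{1}(y)=\int_{1}^{y}t^{-1}\dd\psi(t)$ satisfies $|\psi_{1}(y)-\log y|\leq C_{0}\Delta(x)$ for $1\leq y\leq x$, with $C_{0}$ independent of $x$. This is the first assertion, and it gives
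$$
\psi(x)=\int_{0}^{x}\bigl(\psi_{1}(x)-\psi_{1}(\max(1,y))\bigr)\dd y\ll x\Delta(x).
$$
Finally, let $y=xe^{-(2C_{0}+1)\Delta(x)}$. If $y\geq1$, then $\psi(x)\geq y(\psi_{1}(x)-\psi_{1}(y))\geq y$. If $y<1$, then $\psi(x)\geq y$ is trivial for large $x$. \qed

\section{Proof of Theorem \ref{th2}}\label{sec2}
We retain $n$, $E$ and $\nu$, and write $h=\log2$. For $L>0$, define
\begin{align*}
k_{L}&=n-n(\cdot-L), & e_{L}&=E-E(\cdot-L)=k_{L}-1_{[0,L)},\\
y_{L}(u)&=\nu((u-L,u]), & q_{L}(u)&=u\,n(u)-(u-L)n(u-L).
\end{align*}
By \eqref{identity},
\begin{equation}\label{qL}
q_{L}(u)=(k_{L}*\nu)(u)=Ln(u)+(u-L)k_{L}(u).
\end{equation}
We have $k_{h}(\log2t)=(N(2t)-2N(t))/(2at)$. Thus $k_{h}$ is integrable and tends to $0$, and for fixed $\lambda=e^{L}$,
\begin{equation}\label{qD}
\frac1L\int_{u-L}^{u}q_{h}=h+\frac{D_{\lambda}(x)}{2a}+o(1),\qquad u=\log(2\lambda x)\to\infty .
\end{equation}

If $L$ is a multiple of $h$, then $k_{L}$, $e_{L}$ and $q_{L}$ are sums of $L/h$ translates of $k_{h}$, $e_{h}$ and $q_{h}$. Since $E(u)\to0$, we get
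$$
\|e_{L}\|_{1}\leq2\int_{0}^{2L}|E|+\frac{L}{h}\int_{L}^{\infty}|e_{h}|=o(L),\qquad L\to\infty .
$$
For parts (i) and (iii) we fix a multiple $L$ of $h$ with $\|e_{L}\|_{1}\leq L/10$, and write $y=y_{L}$. Averaging \eqref{qL} as in Section \ref{sec1}, we obtain
\begin{equation}\label{yeq}
\overline{y}+L^{-1}e_{L}*y=\overline{q_{L}}.
\end{equation}
Moreover, $\overline{y}(u)=\int(1-|u-L-v|/L)_{+}\dd\nu(v)$, so that
\begin{equation}\label{triangle}
\tfrac12\,y(u-L/2)\leq\overline{y}(u)\leq y_{2L}(u).
\end{equation}
The kernel $\kappa=2L^{-1}|e_{L}(\cdot+L/2)|$ is supported in $[-L/2,\infty)$ and has integral at most $1/5$. By \eqref{yeq} and \eqref{triangle},
\begin{equation}\label{contraction}
y(u)\leq2\,\overline{q_{L}}(u+L/2)+(\kappa*y)(u).
\end{equation}

(i) By \eqref{Tnu}, the estimate $\psi(x)\ll x$ is equivalent to the translation boundedness of $\nu$. If $D_{2}$ is bounded from above, then \eqref{qD} shows that $\overline{q_{L}}\leq C$ for some $C$. By \eqref{contraction}, the function $Y(u)=\sup_{v\leq u}y(v)$ satisfies $Y(u)\leq2C+Y(u+L/2)/5$. Iteration and \eqref{apriori} show that $Y$ is bounded. Conversely, if $\nu$ is translation bounded, then $\int_{u-h}^{u}q_{h}=(k_{h}*y_{h})(u)$ is bounded, and so is $D_{2}$.

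(iii) Let $\mathcal{I}$ be the class of functions $z\geq0$ on $[0,\infty)$ for which $z(u)/(1+u)$ is integrable. It is stable under convolution with finite positive measures on $[0,\infty)$. By \eqref{qL}, we have $|\overline{q_{L}}-L|\leq L/5+z$ on $[0,\infty)$, for some $z\in\mathcal{I}$. Put $y_{0}=(y-3L)_{+}$. Then \eqref{contraction} gives
$$
y_{0}(u)\leq2z(u+L/2)+(\kappa*y_{0})(u),\qquad u\geq0 .
$$
Integrate this against $\omega(u)=e^{-\varepsilon u}/(2L+u)$. For small $\varepsilon>0$ we have $\omega(u+v)\leq2\omega(u)$ if $u\geq0$ and $v\geq-L/2$. The last term thus contributes at most $\frac25\int y_{0}\omega$, which is finite by \eqref{apriori}. Absorbing it and letting $\varepsilon\to0$, we find that $y_{0}\in\mathcal{I}$.

Now \eqref{yeq} yields $\overline{y}\geq L/2-z_{1}$, where $z_{1}=z+L^{-1}|e_{L}|*y_{0}\in\mathcal{I}$. In view of \eqref{Tnu} and \eqref{triangle},
$$
e^{-2L}\bigl(L/2-z_{1}(u)\bigr)-ue^{-u}\leq T(u)\leq\sum_{j\geq0}e^{-jL}y(u-jL)\leq6L+z_{2}(u),
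$$
with $z_{2}\in\mathcal{I}$. The set where $z_{1}+z_{2}>L/4$ has finite measure with respect to $\dd u/(1+u)$. This proves (iii).

(ii) By (i), we may assume that $\nu$ is translation bounded. Then so is $|q_{h}(u)|\dd u$. We let $L\geq1$ vary again. Since $\int k_{h}=h$ and $|y_{L}(u-v)-y_{L}(u)|\ll\min(1+v,L)$ for $v\geq0$, dominated convergence gives, uniformly in $u$,
\begin{equation}\label{transfer}
\int_{u-L}^{u}q_{h}=(k_{h}*y_{L})(u)=h\,y_{L}(u)+o(L),\qquad L\to\infty .
\end{equation}
Consider the two quantities $\liminf_{u\to\infty}\int_{u-L}^{u}q_{h}$ and $\liminf_{u\to\infty}y_{L}(u)$. If one of them is positive for some $L>0$, then it is $\gg L$ for all large $L$, as one sees by subdividing the interval. By \eqref{transfer}, the other is then positive for large $L$. Positivity of the first for some $L$ is the condition on $D_{\lambda}$, by \eqref{qD}. Positivity of the second for some $L$ is equivalent to $\psi(x)\gg x$, because
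$$
e^{-L}y_{L}(u)-ue^{-u}\leq T(u)\leq y_{L}(u)+O(e^{-L}).
$$
This completes the proof. \qed

\section{Proof of Theorem \ref{th3}}\label{sec3}
We need two facts about trigonometric polynomials with real frequencies. The first is the Bochner--Fej\'er construction. The second is Fej\'er's inequality when $t_{j}=j$; in general it is a bound of the packing type studied by Kolountzakis and R\'ev\'esz \cite{kr}.

\begin{lemma}\label{trig}
Let $t_{1},\dots,t_{r}$ be distinct positive numbers.
\begin{enumerate}
\item[(a)] There are trigonometric polynomials $K(u)=\sum c_{\lambda}e^{i\lambda u}\geq0$ with $c_{0}=1$, $c_{\lambda}=c_{-\lambda}\geq0$, and all $c_{t_{j}}$ arbitrarily close to $1$.
\item[(b)] If $Q(u)=1+2\Re\sum_{j=1}^{r}\alpha_{j}e^{it_{j}u}$ is non-negative on $\mathbb{R}$, then $Q\leq r+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group generated by the $t_{j}$ is isomorphic to some $\mathbb{Z}^{d}$. Let $\mathcal{F}$ be a large cube in it, and $K(u)=|\mathcal{F}|^{-1}|\sum_{\lambda\in\mathcal{F}}e^{i\lambda u}|^{2}$. Then $c_{\lambda}=|\mathcal{F}\cap(\mathcal{F}+\lambda)|/|\mathcal{F}|$, which gives (a).

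For (b) it suffices, by translation, to bound $Q(0)$. Color the elements of $\mathcal{F}\subset\mathbb{R}$ in increasing order with $r+1$ colors, so that $\lambda$ never has the color of any $\lambda-t_{j}\in\mathcal{F}$. Let $S_{l}(u)$ be the sum of $e^{i\lambda u}$ over the $l$th color class. No two elements of a class differ by any $t_{j}$, so the mean value of $Q|S_{l}|^{2}$ is the size of the class. Since $|\mathcal{F}|K\leq(r+1)\sum_{l}|S_{l}|^{2}$ and $Q\geq0$, the mean value of $QK$ is at most $r+1$. This mean value tends to $Q(0)$ as the cube grows.
\end{proof}

Assume \eqref{L1} and \eqref{littleo}, and let $t_{1},\dots,t_{r}$ be the positive zeros of $\zeta(1+it)$. From
\begin{equation}\label{zetaE}
\zeta(1+s)=a(1+s)\bigl(s^{-1}+\mathcal{L}\{E;s\}\bigr)
\end{equation}
we see that the real zeros of $1+it\hat E(t)$ are the $\pm t_{j}$.

By Theorem \ref{th1}, $\nu$ is translation bounded. Choose $u_{k}\to\infty$ such that $T(u_{k})\to\limsup T$ and the translates $\nu(\cdot+u_{k})$ converge vaguely to a measure $\nu_{\infty}\geq0$ on $\mathbb{R}$. Let $\rho=\nu_{\infty}-\dd u$ and $\phi\in C_{c}^{\infty}(\mathbb{R})$. The function $S$ in \eqref{meq} has a finite limit at infinity. Convolving \eqref{meq} with $\phi*\phi'$, we therefore get
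$$
\bigl((\phi+E*\phi')*(\phi*\dd m)\bigr)(u)\to0,\qquad u\to\infty .
$$
By dominated convergence along $u+u_{k}$, it follows that $(\phi+E*\phi')*(\phi*\rho)=0$.

Wiener's theorem \cite[Thm.~9.3]{rudin} states that if $F_{1}\in L^{1}$, $F_{2}\in L^{\infty}$ and $F_{1}*F_{2}=0$, then $\hat F_{1}$ vanishes on the support of $\hat F_{2}$. Here $\hat F_{1}(t)=\hat\phi(t)(1+it\hat E(t))$. As $\phi$ is arbitrary, $\hat\rho$ is supported in $\{\pm t_{1},\dots,\pm t_{r}\}$. Being translation bounded, $\rho$ is then a linear combination of the $e^{\pm it_{j}u}$. Thus $\dd\nu_{\infty}=Q(u)\dd u$, with $Q$ as in Lemma \ref{trig}(b), and \eqref{Tnu} gives
$$
\lim_{k\to\infty}T(u_{k})=\int_{-\infty}^{0}e^{v}Q(v)\dd v\leq r+1 .
$$
Theorem \ref{th3} is proved. \qed

\section{Proof of Theorem \ref{th4}}\label{sec4}

\subsection{The estimates}
Under \eqref{gamma} we have $\Delta\ll\Delta_{\gamma}$ if $\gamma\leq1$, and $\Delta\ll1$ if $\gamma>1$. So Theorem \ref{th1} gives the estimates in (i) and the lower estimate in (ii). The upper estimate in (ii) follows from Theorem \ref{th3} and the next lemma. Its proof is the classical positivity argument; compare \cite{beurling}.

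\begin{lemma}
If \eqref{gamma} holds with $\gamma>1$, then $\zeta(1+it)$ has at most $1/(2\gamma-2)$ zeros $t>0$.
\end{lemma}
\begin{proof}
We may suppose $\gamma<2$, since the case $\gamma=7/4$ already excludes all zeros. Let $t_{1},\dots,t_{r}$ be distinct positive zeros. As $\int\min(1,\sigma u)|E(u)|\dd u\ll\sigma^{\gamma-1}$, formula \eqref{zetaE} gives $\zeta(1+\sigma\pm it_{j})\ll\sigma^{\gamma-1}$ for $\sigma\to0^{+}$. With $K$ as in Lemma \ref{trig}(a),
\begin{align*}
0\leq\int\frac{K(\log x)}{x^{1+\sigma}}\dd\Pi(x)&=\sum_{\lambda}c_{\lambda}\log|\zeta(1+\sigma+i\lambda)|\\
&\leq\Bigl(1-2(\gamma-1)\sum_{j=1}^{r}c_{t_{j}}\Bigr)\log\frac1\sigma+O(1).
\end{align*}
Let $\sigma\to0^{+}$, and then $c_{t_{j}}\to1$. We obtain $2r(\gamma-1)\leq1$.
\end{proof}

\subsection{Discretization}
In our examples, $\dd\psi(x)$ will be close to $(1+g(\log x))\dd x$ for a suitable function $g$. The primes are selected by the rule used in \cite{diamond70}. For a function $f$ with convergent improper integral, put
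$$
[f]_{\gamma}=\sup_{u\geq0}\,(1+u)^{\gamma}\left(|f(u)|+\left|\int_{u}^{\infty}f(v)\dd v\right|\right).
$$

\begin{lemma}\label{discrete}
Let $g\geq-1$ be locally bounded, vanish on $[0,1]$, and satisfy $\int_{0}^{u}|g|\ll u$. Write $\exp^{*}(g/u)=\delta+f$. Suppose that $[f]_{\gamma}<\infty$ and $a_{0}=1+\int_{0}^{\infty}f>0$. Then there is a system satisfying \eqref{gamma}, with some $a>0$, for which
\begin{equation}\label{Tg}
T(u)=\int_{0}^{u}e^{v-u}(1+g(v))\dd v+O(e^{-u/3}).
\end{equation}
\end{lemma}
\begin{proof}
Define the primes by $\pi(e^{u})=\lfloor\int_{1}^{u}e^{v}(1+g(v))v^{-1}\dd v\rfloor$ for $u\geq1$. Then $\pi(x)\ll x$ and $\Pi(x)=\pi(x)+O(\sqrt{x})$, so \eqref{Tg} follows by partial integration. For the same reason, the measure
$$
\dd\beta(u)=e^{-u}\dd\Pi(e^{u})-\frac{1-e^{-u}+g(u)}{u}\,\dd u
$$
on $(0,\infty)$ satisfies $\int_{u}^{\infty}\dd\beta\ll e^{-u/2}$, and hence also $\int_{0}^{u}|\dd\beta|\ll\log(2+u)$. Its Laplace transform $B(s)$ is analytic for $\Re s>-1/2$. Split the integral at $u=4\log(2+|s|)$ and integrate the tail by parts. For $\Re s\geq0$ this gives
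$$
B(s)\ll\log\log(9+|s|),\qquad B^{(k)}(s)\ll_{k}\log^{k+1}(2+|s|).
$$
Consequently $Z(s)=(e^{B(s)}-e^{B(0)})/s$ and each of its derivatives are $O((1+|s|)^{-2/3})$ there. By the Paley--Wiener theorem, $Z=\mathcal{L}\{z;\cdot\}$, where $u^{k}z(u)\in L^{2}(0,\infty)$ for every $k\geq0$.

For $\Re s>0$, the Laplace transform of $e^{-u}N(e^{u})$ is
$$
\frac{\zeta(1+s)}{1+s}=\bigl(1+\mathcal{L}\{f;s\}\bigr)\left(\frac{e^{B(0)}}{s}+Z(s)\right).
$$
With $a=a_{0}e^{B(0)}$, we deduce that almost everywhere
$$
e^{-u}N(e^{u})=e^{B(0)}\Bigl(1+\int_{0}^{u}f\Bigr)+(f*z)(u)+z(u)=a+z(u)+O(u^{-\gamma}).
$$
Average this over $[u-u^{-\gamma},u]$ and over $[u,u+u^{-\gamma}]$. The averages of $|z|$ decay faster than any power of $u$, and $N$ is non-decreasing. This yields \eqref{gamma}. In particular, there are infinitely many primes.
\end{proof}

\subsection{Examples for $1<\gamma\leq3/2$}
Let $r=\lfloor1/(2\gamma-2)\rfloor$ and $\alpha=1/(2r)$, so that $1+\alpha\geq\gamma$. Consider
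$$
Q_{0}(\theta)=\frac1r\sum_{j=1}^{r}(1-\cos j\theta),\qquad Q_{1}(\theta)=\mathcal{K}_{r}\Bigl(\theta-\frac{2\pi}{r+1}\Bigr).
$$
For $r=1$, both reduce to the function $1-\cos\theta$ of Beurling's example \cite{beurling}. We have $Q_{1}\geq0$, $Q_{1}(0)=0$ and $\max Q_{1}=r+1$. The only zero of $Q_{0}$ modulo $2\pi$ is a double zero at $0$, so $Q_{1}\leq AQ_{0}$ for some $A>0$. Choose a smooth periodic function $b$ of mean zero with $b\geq-1/A$ and $\max b=1$. Choose also a smooth $\chi$ with $0\leq\chi\leq1$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\tau>0$, set
$$
g(u)=\chi(u)\Bigl((1-b(\log u))Q_{0}(\tau u)+b(\log u)Q_{1}(\tau u)-1\Bigr).
$$
Then $g$ is bounded and $g\geq-1$. With certain constants $d_{j}$,
$$
G(s):=\mathcal{L}\{g/u;s\}=\sum_{0<|j|\leq r}\bigl(-\alpha I_{0}(s-ij\tau)+d_{j}I_{1}(s-ij\tau)\bigr),
$$
where $I_{0}$ and $I_{1}$ are the Laplace transforms of $\chi(u)/u$ and $\chi(u)b(\log u)/u$. The $k$th derivatives of the latter two functions are $O_{k}(u^{-k-1})$. Integration by parts shows that $I_{0}(z)$ and $I_{1}(z)$ are smooth on $\Re z\geq0$, $z\neq0$, and decay rapidly at infinity with all their derivatives. For $|z|\leq1$, we split the integrals at $u=1/|z|$, integrate the tails by parts, and use that $b$ has a bounded primitive. The result is
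$$
I_{0}(z)=\log\frac{1}{|z|}+O(1),\qquad I_{1}(z)=O(1),\qquad I_{l}^{(k)}(z)\ll|z|^{-k}\quad(k=1,2).
$$

Put $a_{0}=e^{G(0)}>0$ and $\exp^{*}(g/u)=\delta+f$. The functions
$$
f(u)\qquad\text{and}\qquad(a_{0}-1)(1-e^{-u})-\int_{0}^{u}f
$$
have the Laplace transforms $e^{G(s)}-1$ and $(a_{0}-e^{G(s)})/s-(a_{0}-1)/(s+1)$. Let $F$ be either transform. It is continuous on $\Re s\geq0$ and smooth there except at the points $ij\tau$, $0<|j|\leq r$, near which $F^{(k)}(s)\ll|s-ij\tau|^{\alpha-k}$ for $k=1,2$. At infinity, $F$, $F'$ and $F''$ are $O(|s|^{-2})$. The inverse transform of $F$ thus equals $-(2\pi u)^{-1}\int F'(it)e^{itu}\dd t$. For large $u$, the ranges $|t-j\tau|\leq1/u$ contribute $O(u^{-\alpha})$ to the integral. So does the remaining range, after one more integration by parts. Hence $[f]_{1+\alpha}<\infty$ and $1+\int_{0}^{\infty}f=a_{0}$, and Lemma \ref{discrete} provides a system satisfying \eqref{gamma}.

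Given $\theta$, take $u_{k}\to\infty$ with $\tau u_{k}\equiv\theta\pmod{2\pi}$ and $b(\log u_{k})\to1$. By \eqref{Tg},
$$
T(u_{k})\to\int_{0}^{\infty}e^{-v}Q_{1}(\theta-\tau v)\dd v=Q_{1}(\theta)+O_{r}(\tau).
$$
The choices $\theta=0$ and $\theta=2\pi/(r+1)$, with $\tau$ small, complete the proof of (ii).

\subsection{Examples for $0<\gamma\leq1$}
Write $\ell(u)=\Delta_{\gamma}(e^{u})$. We build $g$ from blocks with disjoint supports. The following lemma provides one block, with $f_{0}$ accounting for the earlier ones.

\begin{lemma}\label{block}
Let $0<\gamma\leq1$. There is $c>0$ with the following property. Let $\mu_{0}=\delta+f_{0}$, where $f_{0}$ is a real function on $[0,\infty)$ with
$$
f_{0}(u)=O(e^{-u}),\qquad[f_{0}]_{\gamma}\leq1,\qquad\|1+\hat f_{0}\|_{\infty}\leq2 .
$$
For every large integer $X$ there is a bounded function $g\geq-1$, with compact support in $[X,\infty)$, such that, if $\exp^{*}(g/u)=\delta+f$, then
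\begin{enumerate}
\item[(a)] $[\mu_{0}*f]_{\gamma}\leq1/6$;
\item[(b)] $\|1+\hat f\|_{\infty}\leq1+o(1)$ as $X\to\infty$;
\item[(c)] there are $u_{1},u_{2}\geq X$ such that $\int_{u_{1}-1}^{u_{1}}(1+g)\geq c\ell(u_{1})$, and $1+g\leq e^{-c\ell(u_{2})}$ on $[u_{2}-c\ell(u_{2}),u_{2}]$.
\end{enumerate}
\end{lemma}

We first deduce the rest of Theorem \ref{th4}(i). Note that each $f$ in the lemma is $O(e^{-u})$, by Young's inequality with the weight $e^{u}$. Also, since multiplication by $u$ is a derivation for convolution,
\begin{equation}\label{volterra}
uf=g+f*g .
\end{equation}

Start with $f^{(0)}=0$. At step $j\geq1$, apply the lemma to $f_{0}=f^{(j-1)}$ with some $X=X_{j}$, call the block $g_{j}$, and put $d_{j}=\mu_{0}*f$ and $f^{(j)}=f^{(j-1)}+d_{j}$. Thus $\delta+f^{(j)}=\exp^{*}((g_{1}+\dots+g_{j})/u)$. The function
$$
\omega_{j}(u)=(1+u)^{\gamma}\left(|d_{j}(u)|+\left|\int_{u}^{\infty}d_{j}\right|\right)
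$$
is at most $1/6$ and tends to $0$ at infinity. As $d_{j}$ vanishes on $[0,X_{j})$, we have $\omega_{j}(u)\leq((1+u)/(1+X_{j}))^{\gamma}$ there. We may therefore take $X_{j}$ so large that the bounded set $\{\omega_{j}>2^{-j}/6\}$ is disjoint from the corresponding earlier sets. We also require that $X_{j}-1$ lie beyond all earlier supports and intervals in (c), and that $\|1+\hat f\|_{\infty}\leq2^{2^{-j}}$. Then $\omega_{1}+\dots+\omega_{j}\leq1/3$, and $f^{(j)}$ again satisfies the hypotheses of the lemma.

Now let $g=\sum g_{j}\geq-1$ and $f=\sum d_{j}$; both sums are locally finite. Then $\exp^{*}(g/u)=\delta+f$ and $[f]_{\gamma}\leq1/3$. In particular, $n_{0}=H+H*f$ lies in $[1/3,5/3]$ on $[0,\infty)$. Integrating \eqref{volterra}, we find $n_{0}*(H+g)=un_{0}$, so $\int_{0}^{u}|g|\ll u$. Lemma \ref{discrete} gives a system satisfying \eqref{gamma}. At the points $u_{1},u_{2}$ of the successive blocks, \eqref{Tg} and the upper estimate already proved show that
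$$
T(u_{1})\gg\ell(u_{1}),\qquad T(u_{2})\ll\ell(u_{2})e^{-c\ell(u_{2})}.
$$
This proves (i), with a smaller $c$. It remains to establish Lemma \ref{block}.

\subsection{Proof of Lemma \ref{block}}
Let $\eta>0$ be a small constant, depending at most on $\gamma$. We always take $X$ large in terms of $\eta$ and $f_{0}$. With this understanding, implied constants do not depend on $\eta$ or $f_{0}$ unless indicated. For a parameter $U\geq X$, we use the norms
$$
\|F\|_{1}^{*}=\int e^{u/U}|F(u)|\dd u,\qquad\|F\|_{\infty}^{*}=\sup_{u}e^{u/U}|F(u)|,
$$
which obey Young's inequality. We write $O^{*}(A)$ for a function with $\|F\|_{\infty}^{*}\ll A$.

\smallskip
\emph{The case $\gamma<1$.} Here a gap followed by a cluster suffices, in the spirit of \cite{hall,dz2}. Let $U=X$ and $L=\eta X^{1-\gamma}$. Take $g=-1$ on $[X,X+L]$, $g=M$ on $(X+L,X+L+1]$, and $g=0$ elsewhere, where $M$ is determined by $\int g(u)u^{-1}\dd u=0$. Then $M\sim L$, so (c) holds. Both starred norms of $g/u$, and hence of $f$, are $O(\eta X^{-\gamma})$. This gives (b). Let $R_{0}(u)=H(u)\int_{u}^{\infty}f_{0}$. For large $X$ we have $\|f_{0}\|_{\infty}^{*},\|R_{0}\|_{\infty}^{*}\leq2$. Therefore both $\mu_{0}*f$ and
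$$
\int_{u}^{\infty}\mu_{0}*f=(1+\hat f_{0}(0))\int_{u}^{\infty}f+(R_{0}*f)(u)
$$
are $O^{*}(\eta X^{-\gamma})$. Hence $[\mu_{0}*f]_{\gamma}\ll\eta$, and (a) holds for small $\eta$.

\smallskip
\emph{The case $\gamma=1$.} The cluster will now be one peak of a periodic function, and its effect on $f$ has to be cancelled. Step 1 produces a factor that damps the low frequencies of periodic functions. Steps 2 and 3 produce two functions whose convolution cancels the peaks. Step 4 combines them. Put
$$
W=\log X,\quad P=\lfloor\eta^{2}W\rfloor,\quad V=X^{10},\quad J=X^{100},\quad U=3JXV,
$$
and $t_{m}=2\pi m/P$. Fix $w\in C_{c}^{\infty}(1,2)$ with $w\geq0$ and $\int w=1$, and let $w_{A}(u)=w(u/A)/A$.

Call a function \emph{negligible} if it is $O^{*}(X^{-j})$ for every fixed $j$. Call a smooth function $h$ \emph{slow} if it is supported in $[0,2U]$ and $\|h^{(j)}\|_{\infty}\ll_{j}X^{-j}$ for all $j\geq0$. For $P$-periodic functions, write $(\Phi\star\widetilde\Phi)(u)=P^{-1}\int_{0}^{P}\Phi(v)\widetilde\Phi(u-v)\dd v$. If $h,\tilde h$ are slow and $\Phi,\widetilde\Phi$ are bounded by $X$, then
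\begin{equation}\label{separate}
(h\Phi)*(\tilde h\widetilde\Phi)=(h*\tilde h)(\Phi\star\widetilde\Phi)+\text{negligible}.
\end{equation}
Indeed, the difference is supported in $[0,4U]$. At $u$, it is the integral of $h(v)\tilde h(u-v)$ against a $P$-periodic function of $v$ with mean zero. Each integration by parts gains a factor $P/X$.

\smallskip
\emph{Step 1.} Let $p(u)=w(W^{-1}\log u)/(Wu)$. This is a probability density supported in $[X,X^{2}]$, and $p^{(j)}(u)\ll_{j}W^{-1}u^{-j-1}$. Let $\varphi(u)=e^{-u}H(u)$, and define
$$
a_{k}=(up)*p^{*(k-1)},\qquad\Phi_{k}(u)=P\sum_{l\in\mathbb{Z}}\varphi^{*k}(u+lP)-1,\qquad g_{1}=-\sum_{k=1}^{P^{4}}a_{k}\Phi_{k}.
$$
The $a_{k}$ with $k\leq P^{4}+1$ are slow, uniformly in $k$. The function $\Phi_{k}$ has mean zero, is bounded by $2P$, and has Fourier coefficients $(1+it_{m})^{-k}$ for $m\neq0$. In particular $\Phi_{1}\star\Phi=\varphi*\Phi$ whenever $\Phi$ has mean zero, and $\Phi_{1}\star\Phi_{k}=\Phi_{k+1}$.

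The function $\sum_{j=1}^{k}\varphi^{*j}(u)=e^{-u}\sum_{j=0}^{k-1}u^{j}/j!$ decreases from $1$ to $0$ on $[0,\infty)$ and has integral $k$. Comparison of a sum with an integral gives $|\sum_{j=1}^{k}\Phi_{j}|\leq P$. Moreover, $a_{k}=a_{1}'*(H*p^{*(k-1)})$, and $H*p^{*(k-1)}$ is non-increasing in $k$ with values in $[0,1]$. Hence $\sup_{k}|a_{k}|$ and $\sum_{k}|a_{k+1}-a_{k}|$ are at most $\|a_{1}'\|_{1}\ll1/W$. By partial summation in $k$,
\begin{equation}\label{g1}
g_{1}\ll P/W\leq\eta^{2}.
\end{equation}

Write $\exp^{*}(g_{1}/u)=\delta+f_{1}$. We claim that
\begin{equation}\label{f1}
f_{1}=-p\Phi_{1}+\text{negligible}.
\end{equation}
By \eqref{separate} and telescoping,
$$
g_{1}-(p\Phi_{1})*g_{1}=-up\Phi_{1}+a_{P^{4}+1}\Phi_{P^{4}+1}+\text{negligible}.
$$
The middle term is negligible too, because the Fourier series gives $\Phi_{P^{4}+1}\ll Pe^{-P^{2}}$. Comparing with \eqref{volterra}, we see that $D=f_{1}+p\Phi_{1}$ satisfies $uD=D*g_{1}+R$ with $R$ negligible. Also $D$ vanishes on $[0,X]$, and $\|g_{1}\|_{\infty}^{*}\leq1$ for small $\eta$. Therefore
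$$
e^{u/U}|D(u)|\leq\frac1u\left(\|R\|_{\infty}^{*}+\int_{X}^{u}e^{v/U}|D(v)|\dd v\right),\qquad u\geq X.
$$
This very inequality shows that its right side is non-increasing. So $\|D\|_{\infty}^{*}\leq\|R\|_{\infty}^{*}/X$, which proves \eqref{f1}.

If $\Phi$ has mean zero, then $(\varphi*\Phi)'=\Phi-\varphi*\Phi=\Phi-\Phi_{1}\star\Phi$. For $h$ slow and $|\Phi|\leq1$, formula \eqref{separate} and the bound $|h-p*h|\leq X^{2}\|h'\|_{\infty}$ thus give
\begin{equation}\label{damp}
(\delta-p\Phi_{1})*(h\Phi)=\bigl(h\cdot(\varphi*\Phi)\bigr)'+O^{*}(X^{2}\|h'\|_{\infty})+\text{negligible}.
\end{equation}

\smallskip
\emph{Step 2.} Define $\rho(u)=\sum_{0<|m|\leq2P}\rho_{m}e^{it_{m}u}$ by
$$
1+\rho(u)=C_{P}\,\mathcal{K}_{P}(2\pi u/P)\cos^{2P}(\pi u/P),
$$
where $C_{P}=1+O(P^{-1/2})$ makes the mean value equal to $1$. The Fourier coefficients of both factors are non-negative, even, and non-increasing in $|m|$. Convolution preserves these properties, so $1\geq\rho_{1}\geq\dots\geq\rho_{2P}\geq0$. Clearly $-1\leq\rho\leq2P$, and
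\begin{equation}\label{peak}
\int_{-1/2}^{1/2}(1+\rho)\gg P,\qquad1+\rho\leq2^{-P}\ \text{ on }[P/4,3P/4].
\end{equation}
With $r_{m}=\exp(\pi im|m|/(4P))$, consider the real functions
$$
b_{2}(u)=\frac{\eta}{\sqrt P}\sum_{0<|m|\leq2P}r_{m}e^{it_{m}u},\qquad
b_{3}(u)=-\frac{\sqrt P}{\eta W}\sum_{0<|m|\leq2P}r_{m}^{-1}\rho_{m}e^{it_{m}u}.
$$
They satisfy $b_{2}\star b_{3}=-\rho/W$. We show that
\begin{equation}\label{flat}
\|b_{j}\|_{\infty}+\|\mu_{0}*b_{j}\|_{\infty}\ll\eta\qquad(j=2,3).
\end{equation}

By partial summation, it suffices to prove $\sum_{m\in I}F(t_{m})r_{m}^{\pm1}e^{it_{m}u}\ll\sqrt P$ for all intervals $I\subset[1,2P]$, where $F=1$ or $F=1+\hat f_{0}$. The phase is $2\pi\phi(m)$, with $\phi(m)=\pm m^{2}/(8P)+mu/P$. We use two standard estimates \cite[Thms.~2.1 and 2.2]{gk}. A sum of $e^{2\pi i\phi(m)}$ over a subinterval of $[1,2P]$ is $O(\sqrt P)$, because $|\phi''|\asymp1/P$. It is $O(1/\vartheta)$ if the monotone function $\phi'$ stays at distance at least $\vartheta$ from $\mathbb{Z}$ there.

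Cut $[1,2P]$ into $O(P^{1/4})$ pieces of length $\asymp P^{3/4}$. On each piece, $|F(t_{m})|\leq2$ and the variation of $F(t_{m})$ is $O_{f_{0}}(P^{-1/4})$, hence at most $1$. The function $\phi'$ comes within $P^{-1/4}$ of an integer on $O(1)$ pieces, and these contribute $O(\sqrt P)$. Every other piece contributes $O(P^{1/4})$. This proves \eqref{flat}.

\smallskip
\emph{Step 3.} Let $q$ be a rational prime with $3JX<q<6JX$, and let $\epsilon_{j}$ be the Legendre symbol of $j$ modulo $q$. Weil's bound and completion of sums \cite[Chaps.~11 and 12]{ik} give
\begin{equation}\label{weil}
\sum_{j\in I}\epsilon_{j}\epsilon_{l\pm j}\ll\sqrt q\log q\ll X^{51}
\end{equation}
for $q\nmid l$ and every interval $I$ of length at most $q$. Define
$$
h_{2}(u)=\sum_{J<j\leq JX}\frac{\epsilon_{j}}{j}\,w_{V}(u-jV),\qquad h_{3}(u)=\theta\sum_{J<j\leq JX}\epsilon_{j}\,w_{V}(u-U+jV),
$$
and $h_{4}(u)=\theta\,(w_{V}*w_{V})(u-U)$. Here $\theta\asymp1/(JX)$ is chosen so that $\max uh_{4}(u)=1$. These three functions are slow. Their supports are disjoint subsets of $[JV,2U]$, and so do not meet the support of $g_{1}$. Furthermore,
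\begin{equation}\label{hbounds}
h_{j}(u)\ll\frac1u\ll\frac{X}{U},\qquad h_{j}'(u)\ll\frac{1}{Vu}\ll\frac{X^{-9}}{U}
\end{equation}
on their supports. Our block is
$$
g=g_{1}+u\sigma,\qquad\text{where }\ \sigma=\tau+h_{4}\rho,\quad\tau=h_{2}b_{2}+h_{3}b_{3}.
$$

By \eqref{g1} and \eqref{flat}, we have $g\ll\eta$ outside the support of $h_{4}$. On that support, $1+g=(1-uh_{4})+uh_{4}(1+\rho)\geq0$. So $g\geq-1$ for small $\eta$. Within distance $2P$ of a maximum point of $uh_{4}$ we have $uh_{4}=1+O(P/V)$, and there $\log u\sim111W$. Thus \eqref{peak} gives (c), with $c$ a small multiple of $\eta^{2}$.

Each of $h_{2}*h_{2}$, $h_{3}*h_{3}$ and $h_{2}*h_{3}$ is a linear combination of translates of $w_{V}*w_{V}$ by multiples of $V$. With one exception, the coefficients are sums \eqref{weil} with weights of size and variation $O(J^{-2})$. The exception is the diagonal term of $h_{2}*h_{3}$, which equals $(W+O(1/J))h_{4}$. Since $X^{51}J^{-2}V^{-1}=3X^{-48}/U$, we conclude that
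$$
h_{2}*h_{2},\qquad h_{3}*h_{3},\qquad h_{2}*h_{3}-Wh_{4}
$$
are all $O^{*}(X^{-48}/U)$. By \eqref{separate}, $\tau*\tau=-2h_{4}\rho+O^{*}(X^{-48}/U)$. Also $\|h_{4}\rho\|_{1}^{*}\ll X^{-100}$, while $\sigma$ and $\tau$ are $O^{*}(X/U)$, and $\|\sigma\|_{1}^{*}\leq W$ for small $\eta$. Therefore
\begin{equation}\label{square}
\sigma*\sigma=-2h_{4}\rho+O^{*}(X^{-48}/U),\qquad\sigma^{*3}=O^{*}(X^{-47}/U).
\end{equation}
The terms of order at least three in $\exp^{*}\sigma$ add up to $O^{*}(e^{W}\|\sigma^{*3}\|_{\infty}^{*})$. In the terms of order one and two, $h_{4}\rho$ cancels. Thus
\begin{equation}\label{expsigma}
\exp^{*}\sigma=\delta+\tau+O^{*}(X^{-46}/U).
\end{equation}

\smallskip
\emph{Step 4.} We verify (a) and (b). By \eqref{f1} and $\|\sigma\|_{1}^{*}\leq W$,
\begin{equation}\label{product}
\delta+f=(\delta-p\Phi_{1})*\exp^{*}\sigma+\text{negligible}.
\end{equation}
Put $B_{j}=\varphi*b_{j}$ for $j=2,3$, and $z=f+p\Phi_{1}-(h_{2}B_{2}+h_{3}B_{3})'$. From \eqref{damp}, \eqref{hbounds}, \eqref{expsigma} and \eqref{product} we get $z=O^{*}(X^{-7}/U)$.

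To estimate the integrals of $z$, apply \eqref{separate} with $\tilde h=w_{X}$ and $\widetilde\Phi=1$. It shows that $w_{X}*\sigma$ and the $w_{X}*(h_{j}B_{j})'$ are negligible. Since $\exp^{*}\sigma-\delta=\sigma*\sum_{k\geq1}\sigma^{*(k-1)}/k!$, it follows from \eqref{product} that $w_{X}*z$ is negligible. On the other hand,
$$
\int_{u}^{\infty}(w_{X}*z-z)=\int w_{X}(v)\left(\int_{u-v}^{u}z\right)\dd v\ll Xe^{-u/U}\|z\|_{\infty}^{*}.
$$
Hence $[z]_{1}\ll X^{-6}$.

Let $\Psi$ be the primitive of $\Phi_{1}$ with mean zero. Then $\Psi\ll P$, and an integration by parts gives $[p'\Psi]_{1}\ll P^{2}/X$. Set $h_{1}=Wp$, $B_{1}=-\Psi/W$ and $y=\sum_{j=1}^{3}h_{j}B_{j}$. Then $f-y'=z+p'\Psi$. The decay of $f_{0}$ implies that $[\mu_{0}*F]_{1}\ll_{f_{0}}[F]_{1}$ for every $F$, so
\begin{equation}\label{remainder}
[\mu_{0}*(f-y')]_{1}=o(1).
\end{equation}

Next, $\mu_{0}*B_{j}$ and $\mu_{0}*B_{j}'$ are $O(\eta)$ for $j=1,2,3$. For $j=2,3$ this follows from \eqref{flat}. For $j=1$, the exponential decay of $\mu_{0}*\varphi$ gives
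$$
(\mu_{0}*\Phi_{1})(u)=P\,(\mu_{0}*\varphi)(u)+O(1),\qquad0\leq u<P.
$$
As $[f_{0}]_{1}\leq1$, we have $|\mu_{0}*\varphi|\leq2$ and $|H*\mu_{0}*\varphi|\leq3$. Thus $\mu_{0}*\Phi_{1}$ and its mean zero primitive $\mu_{0}*\Psi$ are $O(P)$, as required.

For $j=1,2,3$ we have $h_{j}(u)\ll(1+u)^{-1}$ and $h_{j}'(u)\ll X^{-1}(1+u)^{-1}$. Hence
$$
h_{j}(u-v)-h_{j}(u)\ll\frac{(1+v)^{2}}{X(1+u)},\qquad u,v\geq0 .
$$
Since $B_{j}$ and $B_{j}'$ are $O(1)$, it follows for $k=0,1$ that
$$
(\mu_{0}*y^{(k)})(u)=\sum_{j=1}^{3}h_{j}(u)\,(\mu_{0}*B_{j}^{(k)})(u)+O_{f_{0}}\left(\frac{1}{X(1+u)}\right)\ll\frac{\eta}{1+u}.
$$
As $\int_{u}^{\infty}\mu_{0}*y'=-(\mu_{0}*y)(u)$, this says that $[\mu_{0}*y']_{1}\ll\eta$. Together with \eqref{remainder}, it proves (a) for a sufficiently small $\eta$ independent of $f_{0}$.

Finally, $\|\hat\sigma\|_{\infty}^{2}\leq\|\sigma*\sigma\|_{1}=o(1)$ by \eqref{square}. So \eqref{product} gives, uniformly in $t$,
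$$
1+\hat f(t)=(1+o(1))\Bigl(1-\sum_{m\neq0}\frac{\hat p(t-t_{m})}{1+it_{m}}\Bigr)+o(1).
$$
Since $\hat p(\xi)\ll(X\xi)^{-2}$, the terms with $|t-t_{m}|\geq\pi/P$ add up to $o(1)$. At most one term remains. Splitting the integral for $\hat p(\xi)$ at $1/|\xi|$ and integrating the tail by parts, we find $\hat p(\xi)=\vartheta+O(1/W)$, where $\vartheta=\int_{0}^{1/|\xi|}p\in[0,1]$. As $|1-\vartheta/(1+it_{m})|\leq1$, we obtain (b). This proves Lemma \ref{block}, and with it Theorem \ref{th4}. \qed

\end{document}
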